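\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ZG}{\mathbb{Z}[G]}

\begin{document}

\title{A short proof of Ye's generalized plus-construction theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ye's generalized plus-construction realizes a homomorphism $\pi_1(X)\to G$ by attaching cells of dimension at most three to $X$, without changing the higher homology with coefficients in a $G$-dense ring. We prove his theorem by selecting cells from one pair of classifying spaces. The argument needs no Hopf exact sequence, Hurewicz theorem or diagram chase. It also shows that his hypothesis on the first relative homology module can be weakened to projective dimension at most two, and that this condition is necessary.
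\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Ye \cite{Ye}. We begin with the work that led to that theorem and the proofs given so far.

Kervaire \cite{Ke} and Quillen \cite{Qu} alter the fundamental group of a complex with low-dimensional cells and then remove the unwanted second homology with $3$-cells. Similar constructions give Varadarajan's Moore spaces $M(G,1)$ \cite{Va} and Bousfield's homology equivalences with prescribed effect on fundamental groups \cite[Lemma 6.1]{Bo}. Higson, Roe and Schick \cite{HRS}, following Farber and Weinberger, use the method with coefficients in a group $C^*$-algebra to produce spaces with vanishing $l^2$-homology. Ye isolates the property of the coefficients that is needed, which he calls $G$-density (Definition \ref{dense}), and proves the theorem below.

\medskip
\textit{Notation.} The complex $X$ is connected and based at a vertex. For a homomorphism $\alpha:\pi\to G$, we write $H_*(G,\pi;R)$ for $H_*(BG,B\pi;R)$, where $(BG,B\pi)$ is any CW pair of aspherical complexes whose inclusion induces $\alpha$. Coefficients are local, and $\pi$ acts on them through $\alpha$.

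\begin{theorem}[{\cite[Theorem 1.1]{Ye}}]\label{main}
Let $X$ be a CW complex, $\alpha:\pi=\pi_1(X)\to G$ a homomorphism of groups, and $R$ a $G$-dense ring. Suppose that
\begin{enumerate}
\item[(a)] $H_1(\pi;R)\to H_1(G;R)$ is injective and $H_2(\pi;R)\to H_2(G;R)$ is surjective;
\item[(b)] $R$ is a principal ideal domain, or $H_1(G,\pi;R)$ is stably free over $R$.
\end{enumerate}
Then $X$ is a subcomplex of a CW complex $Y$ such that
\begin{enumerate}
\item[(i)] every cell of $Y$ outside $X$ has dimension $1$, $2$ or $3$;
\item[(ii)] $\pi_1(Y)=G$, and $\pi_1(X)\to\pi_1(Y)$ is $\alpha$;
\item[(iii)] $H_q(X;R)\to H_q(Y;R)$ is an isomorphism for all $q\geq2$.
\end{enumerate}
\end{theorem}

Ye first builds a complex $W\supseteq X$ with fundamental group $G$. His main task is to show that $H_2(W,X;R)$ is generated by spherical classes. He does this by chasing a diagram that joins the homology sequence of $(W,X)$ to two Hopf exact sequences with local coefficients, quoted from \cite{HRS}, and then applying the Hurewicz theorem. A second diagram and the five lemma compute the effect of the $3$-cells. The later versions in \cite{Ye2} and \cite{SY} follow the same route.

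We attach \emph{all} possible $3$-cells to $W$ first, as part of a model of $(BG,B\pi)$. Condition (a) says exactly that the cellular complex of this pair is exact in degree two. Thus the boundaries of the $3$-cells span the $2$-cycles, and $Y$ is obtained by keeping a set of cells whose boundaries form a basis. The homology of $X$ is never compared with that of $\pi$.

The complex $W$, its stabilization by $2$-spheres and the use of density to choose a basis are taken from \cite{HRS,Ye}. Enlarging a complex to an aspherical one is the classical device behind Hopf's theorem, and cutting off an aspherical complex at a free module of cycles is the idea of Eilenberg and Ganea \cite{EG}, \cite[VIII.7]{Br}. What we add is the choice of a relative model in which the hypotheses and the conclusion are read from the same chain complex.

The proof has the following by-products.
\begin{itemize}
\item It controls the cells that are added, as Ye's applications require (Corollary \ref{cells}).
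\item It gives a necessary and sufficient condition in place of (b) (Proposition \ref{sharp}).
\item Over a principal ideal domain, it recovers the results of Levin (see \cite{Dr}) and of Su and Ye \cite{SY}, which need no condition on $H_1$ (Proposition \ref{pid}).
\end{itemize}

Section 2 recalls the definition of $G$-density. Section 3 contains the whole proof of Theorem \ref{main}, and Section 4 treats the by-products.

\section{$G$-dense rings}

\begin{definition}[{\cite[Definition 2.1]{Ye}}]\label{dense}
Let $\phi:\ZG\to R$ be a homomorphism of unital rings. The ring $R$ is \emph{$G$-dense} if the following holds. Whenever $M$ is a right $\ZG$-module and $f:M\otimes_{\ZG}R\to F$ is an $R$-linear surjection onto a free right $R$-module, the set $f(M\otimes1)$ contains a basis of $F$.
\end{definition}

For example, every quotient ring of $\ZG$ is $G$-dense, because then $f(M\otimes 1)=F$. Clearing denominators shows that $k$ and $k[G]$ are $G$-dense for every subring $k$ of $\mathbb{Q}$.

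\section{The generalized plus-construction}\label{proof}

Besides the van Kampen theorem, we use two basic facts about CW complexes (see \cite[Sections 4.1, 2.2 and 3.H]{Ha}). First, attaching cells of dimension greater than $n$ preserves $\pi_i$ for $i<n$ and induces a surjection on $\pi_n$. Such cells suffice to kill all $\pi_i$ with $i\geq n$. Second, let $(K,L)$ be a CW pair with $\pi_1(K)=G$, and let $\bar L$ be the preimage of $L$ in the universal cover $\tilde K$. Then $H_*(K,L;R)$ is the homology of the cellular complex $C_*(\tilde K,\bar L)\otimes_{\ZG}R$. This complex is free over $R$, with one basis element for each cell outside $L$, given by a chosen lift of that cell.

\begin{proof}[Proof of Theorem \ref{main}]
Wedge circles onto $X$ so that $\alpha$ extends to a surjection onto $G$, and kill the kernel with $2$-cells. This gives a complex $W$, obtained from $X$ by attaching $1$-cells and $2$-cells, such that $\pi_1(W)=G$ and the inclusion induces $\alpha$. Step 1 applies to any complex $W$ with these properties.

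\medskip
\emph{Step 1: a model of $(BG,B\pi)$.}
Form $B\pi$ by attaching cells of dimension at least $3$ to $X$. For \emph{every} $s\in\pi_2(W)$, attach a $3$-cell $e_s$ to $W\cup_XB\pi$ along a cellular map $S^2\to W$ representing $s$. The result is $W$ with cells of dimension at least $3$ attached. So its fundamental group is $G$, and its $\pi_2$ is the image of $\pi_2(W)$, which is zero. Cells of dimension at least $4$ therefore complete it to a model of $BG$.

The inclusion $B\pi\subseteq BG$ induces $\alpha$, so $H_*(G,\pi;R)$ is the homology of the cellular complex of this pair,
\[
\cdots\longrightarrow C_3\overset{d_3}{\longrightarrow}C_2\overset{d_2}{\longrightarrow}C_1\longrightarrow0 .
\]
Here $C_2\to C_1$ is the cellular complex of $(W,X)$ with coefficients in $R$, and $C_3$ is free on the cells $e_s$. By (a) and the exact sequence of the pair, $H_2(G,\pi;R)=0$. With $Z=\ker d_2$ and $H=H_1(G,\pi;R)$, we thus have
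\begin{equation}\label{key}
\operatorname{im}d_3=Z,\qquad \operatorname{coker}d_2=H .
\end{equation}

\emph{Step 2: we may assume that $Z$ is free.}
Over a principal ideal domain, the submodule $Z$ of the free module $C_2$ is free. Otherwise $H\oplus E$ is free for some free module $E$. Then $H$ is projective, so $C_1\cong\operatorname{im}d_2\oplus H$. Hence $\operatorname{im}d_2$ is projective, so $C_2\cong Z\oplus\operatorname{im}d_2$. It follows that
\[
Z\oplus(C_1\oplus E)\cong C_2\oplus(H\oplus E)
\]
is free. Wedging a $2$-sphere onto $W$ adds a summand $R$ to $Z$. We wedge on one sphere for each basis element of $C_1\oplus E$, and carry out Step 1 with this new $W$.

\medskip
\emph{Step 3: selecting the $3$-cells.}
Consider the Hurewicz homomorphism followed by passage to relative chains,
\[
h:\pi_2(W)=\pi_2(\tilde W)\longrightarrow H_2(\tilde W,\bar X;\mathbb{Z})\subseteq C_2(\tilde W,\bar X).
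\]
It commutes with deck transformations, so it is $\ZG$-linear. If we lift $e_s$ along the based lift of its attaching map, then $d_3(e_s)=h(s)\otimes1$ by the definition of the cellular boundary. By (\ref{key}), the map $h\otimes\mathrm{id}$ sends $\pi_2(W)\otimes_{\ZG}R$ onto the free module $Z$. Since $R$ is $G$-dense, there is a subset $S\subseteq\pi_2(W)$ such that the family $(d_3(e_s))_{s\in S}$ is a basis of $Z$. Put
\[
Y=W\cup\bigcup_{s\in S}e_s .
\]
Then (i) holds, and (ii) holds because $3$-cells do not change $\pi_1$. By the choice of $S$, the cellular complex of $(Y,X)$ is isomorphic to
\[
0\longrightarrow \ker d_2\hookrightarrow C_2\overset{d_2}{\longrightarrow}C_1\longrightarrow0 .
\]
Hence $H_q(Y,X;R)=0$ for all $q\geq2$, and the exact sequence of $(Y,X)$ gives (iii).
\end{proof}

\section{Applications}

Throughout this section we keep the notation of Section \ref{proof}.

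\subsection{The cells that are added}

Ye's applications to integral localization and to the zero-in-the-spectrum conjecture use two features of his construction that are not in the statement of Theorem \ref{main}. Both are retained here. In part (2), stably free has its usual meaning, in which the complement $E$ has finite rank.

\begin{corollary}\label{cells}
Assume the hypotheses of Theorem \ref{main}.
\begin{enumerate}
\item[(1)] If $\alpha$ is surjective, then $Y$ can be chosen with no new $1$-cells, and (iii) then holds for all $q\geq0$.
\item[(2)] If $\pi$ is finitely generated and $G$ is finitely presented, then $Y$ can be chosen with finitely many new cells.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) No circles are needed to form $W$. Then $C_1=0$, so $H_*(Y,X;R)$ vanishes in every degree.

(2) To form $W$, wedge $X$ with a finite presentation complex of $G$. For each member $x$ of a finite generating set of $\pi$, add a $2$-cell imposing the relation $x=\alpha(x)$. Now $C_1$ and $C_2$ have finite rank. Step 2 adds finitely many spheres and makes $Z$ a finitely generated free module, so $S$ is finite.
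\end{proof}

\subsection{The optimal condition on $H_1(G,\pi;R)$}

Condition (b) was used only in Step 2. This makes it easy to find the weakest condition that can replace it.

\begin{proposition}\label{sharp}
Let $R$ be $G$-dense and let $\alpha$ satisfy (a). A complex $Y$ with properties (i)--(iii) exists if and only if the $R$-module $H=H_1(G,\pi;R)$ has projective dimension at most $2$.
\end{proposition}

\begin{proof}
By (\ref{key}), the sequence $0\to Z\to C_2\to C_1\to H\to0$ is exact. If $H$ has projective dimension at most $2$, then $Z$ is projective. We now use Eilenberg's trick. Choose $Z'$ with $Z\oplus Z'$ free, and let $F$ be the direct sum of countably infinitely many copies of $Z\oplus Z'$. Then $F$ is free and $Z\oplus F\cong F$. In Step 2, wedge on one sphere for each basis element of $F$. Step 3 is unchanged.

Conversely, suppose that $Y$ exists. The map $H_1(X;R)\to H_1(Y;R)$ is the injection $H_1(\pi;R)\to H_1(G;R)$. Together with (iii), this gives $H_q(Y,X;R)=0$ for $q\geq2$. Step 1, applied to the union of $X$ and the $2$-skeleton of $Y$, gives $H_1(Y,X;R)=H$. So the cellular complex of $(Y,X)$, which lies in degrees $1$, $2$ and $3$, is a free resolution of $H$ of length at most $2$.
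\end{proof}

\begin{example}
Let $X$ be a point and $R=\ZG$. Then (a) holds, $H$ is the augmentation ideal, and (i)--(iii) say that $Y$ is a one-vertex model of $BG$ of dimension at most $3$. Proposition \ref{sharp} becomes the theorem of Eilenberg and Ganea that such a model exists exactly when $G$ has cohomological dimension at most $3$. The group $G=\mathbb{Z}^4$ shows that (b) cannot simply be deleted from Theorem \ref{main}.
\end{example}

\subsection{Principal ideal domains}

For $R\subseteq\mathbb{Q}$ and $R=\mathbb{Z}/p$, the next result is due to Su and Ye \cite[Theorem 1.1]{SY}. The case $G=1$, $R=\mathbb{Z}$ is due to Levin, who also argued with cellular chains (see \cite{Dr}).

\begin{proposition}\label{pid}
Let $R$ be a $G$-dense principal ideal domain. If the map $H_2(\pi;R)\to H_2(G;R)$ is surjective, then a complex $Y$ with properties (i)--(iii) exists.
\end{proposition}

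\begin{proof}
Build $(BG,B\pi)$ as in Step 1, and carry out Step 3 with the free module $\operatorname{im}d_3$ in place of $Z$. Then $H_q(Y,X;R)=0$ for $q\geq3$, and the inclusion $(Y,X)\subseteq(BG,B\pi)$ induces an isomorphism $H_2(Y,X;R)\cong H_2(G,\pi;R)$. The boundary map $H_2(G,\pi;R)\to H_1(\pi;R)$ is injective by hypothesis. By naturality, so is $H_2(Y,X;R)\to H_1(X;R)$. The exact sequence of $(Y,X)$ now gives (iii).
\end{proof}

\end{document}
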